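# A short proof that graph products preserve proper actions on $L_p$-spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antolín and Dreesen proved that a graph product over a countable graph has a proper affine isometric action on an $L_p$-space if and only if its vertex groups do. We give a proof of under a page that uses nothing about graph products except their presentation. It needs no normal form theorem, no cocycle computations and no cubical geometry. One identity, applied twice, shows that the action exists and that it is proper.

## 1. Introduction

Let $\Gamma$ be a simplicial graph with vertex set $V$, and let $(G_v)_{v\in V}$ be groups. Their *graph product* $G$ is the quotient of the free product of the $G_v$ by the relations $ab=ba$, for $a\in G_u$ and $b\in G_v$ with $u,v$ adjacent.

An affine isometric action of a discrete group on a normed space is *proper* if $\{g:\|g\cdot 0\|\le R\}$ is finite for every $R$. By the triangle inequality, this does not depend on the choice of origin.

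**Theorem** (Antolín–Dreesen [1]). *Let $1\le p<\infty$, let $\Gamma$ be a countable simplicial graph, and let the $G_v$ be discrete groups. Then $G$ has a proper affine isometric action on an $L_p$-space if and only if every $G_v$ has one.*

For $p=2$, this says that the Haagerup property is stable under graph products.

### Previous proofs

For free products and $p=2$, see [5, Chapter 6] and [7]. For graph products I know of the following proofs.

* **Antolín and Dreesen** [1] split each vertex action into a linear part and a cocycle. They assemble the linear parts into a representation of $G$, and from it build a second representation on functions on cosets of star subgroups. They define a cocycle on generators and show by two computations that it is well defined. They then compute its norm on reduced words, citing Green's normal form theorem [10] for the existence of such words.
* **Genevois** [9] deduces the result, also for other classes of Banach spaces, from his theory of group actions on quasi-median graphs.
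* **Caspers and Fima** [4] and **Atkinson** [2] prove operator-algebraic generalisations of the case $p=2$.
* **Das and Ghosh** [6] (2026) treat $p=2$ and finite graphs by gluing conditionally negative definite functions. They use the uniqueness of reduced words up to shuffles, and Reckwerdt's CAT(0) cube complex [13].

Of these, the original proof is the simplest one that gives the full theorem.

### What is new

The theorem is not new; the contribution is a simpler proof. It differs from [1] in two ways.

1. **A generator applies its given affine action in one coordinate only**, and otherwise just permutes coordinates. The affine actions are never split. This removes the two representations assembled from the linear parts, the cocycle, and its well-definedness computations. The defining relations of $G$ follow from the case $n=2$ of identity (1) below.
2. **Coordinates are indexed by cosets of normalisers, and we use any shortest word.** Two letters that use the same coordinate can be merged by the definition of a normaliser. This replaces reduced words and the normal form theorem. That theorem, in the form "nonempty reduced words are nontrivial", becomes a corollary (Section 3).

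Several ideas are borrowed. Using one copy of a vertex space per coset, the norm formula (2), the padding by a regular representation and the final count all come from [1]. The isometries $D$ and $P$ below form the usual action of a wreath product on an $\ell^p$-sum (see [14]), and the formula for $T$ is modelled on the Magnus embedding [11]. The merging argument adapts the classical deletion argument for reflections in Coxeter groups [3, Chapter IV, §1], extended in [8] and [12].

## 2. Proof of the theorem

Killing the other vertex groups gives a left inverse to the map $G_v\to G$. So $G_v$ is a subgroup of $G$, and "only if" follows by restricting the action.

For the converse, number the vertices so that $V\subseteq\{1,2,\dots\}$, and let $G_v$ act properly on the $L_p$-space $E_v$. We may assume that
$$\|a\cdot 0\|\ge v\qquad\text{for all } a\in G_v\setminus\{1\}. \tag{$*$}$$
Indeed, pass to $E_v\oplus_p\ell^p(G_v)$, with the left regular representation on the second summand, and move the origin to $(0,v\delta_1)$. This adds $2v^p$ to $\|a\cdot0\|^p$ for every $a\ne1$.

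**The construction.** Let $N_v$ be the normaliser of $G_v$ in $G$. The group $G$ acts on the disjoint union $X=\bigsqcup_v G/N_v$. Write $x_v$ for the trivial coset in $G/N_v$.

Let $E$ be the $\ell^p$-sum, indexed by $X$, that has one copy of $E_v$ for each $x\in G/N_v$. It is an $L_p$-space, over the disjoint union of the underlying measure spaces. We use two kinds of affine isometries of $E$.

* For $g\in G$, the map $P_g$ permutes coordinates: $(P_gf)(gx)=f(x)$.
* For $x\in G/N_v$ and $a\in G_v$, the map $D_x(a)$ replaces $f(x)$ by $a\cdot f(x)$ and leaves the other coordinates alone.

For $a\in G_v$, put
$$T(a)=D_{x_v}(a)\,P_a .$$
Since $P_gD_x(a)=D_{gx}(a)P_g$, we can move all the permutations in a product to the right. For any letters $a_i\in G_{v_i}$ this gives
$$T(a_1)\cdots T(a_n)=D_{y_1}(a_1)\cdots D_{y_n}(a_n)\,P_{a_1\cdots a_n},\qquad y_i=a_1\cdots a_{i-1}\,x_{v_i}. \tag{1}$$

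**$T$ defines an action.** Let $a\in G_u$ and $b\in G_v$, with $u$ and $v$ equal or adjacent. Then $a$ normalises $G_v$, so $ax_v=x_v$, and (1) reads
$$T(a)T(b)=D_{x_u}(a)\,D_{x_v}(b)\,P_{ab}.$$
If $u=v$, the right side is $T(ab)$. If $u$ and $v$ are adjacent, it equals $T(b)T(a)$, because $ab=ba$ and the two maps $D$ change different coordinates. These are the defining relations of $G$, so $T$ extends to an affine isometric action of $G$ on $E$.

**The action is proper.** Write $g\in G$ as $a_1\cdots a_n$, with $a_i\in G_{v_i}$ and $n$ as small as possible. We claim that $y_1,\dots,y_n$ are distinct.

Suppose that $y_i=y_j$ with $i<j$, and put $h=a_{i+1}\cdots a_{j-1}$. Then $v_i=v_j=:v$ and $a_ih\in N_v$, so $h\in N_v$. Hence $a'=a_i\,(ha_jh^{-1})$ lies in $G_v$, and
$$a_i\,a_{i+1}\cdots a_{j-1}\,a_j=a'\,a_{i+1}\cdots a_{j-1}.$$
This shortens the word, which proves the claim.

Since $P_g0=0$, identity (1) now shows that $T(g)0$ has entry $a_i\cdot0$ at $y_i$ and entry $0$ elsewhere. Thus
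$$\|T(g)0\|^p=\sum_{i=1}^n\|a_i\cdot 0\|^p. \tag{2}$$
Suppose that $\|T(g)0\|\le R$. No $a_i$ is trivial, so (2) and $(*)$ give $n\le R^p$ and $v_i\le\|a_i\cdot0\|\le R$. As the vertex actions are proper, only finitely many letters satisfy the last two inequalities. So there are only finitely many such $g$. $\qquad\blacksquare$

## 3. By-products

Nothing in this section is needed for the theorem.

### Compression

Formula (2) retains the quantitative content of [1]. Let $\Gamma$ be finite, give each $G_v$ a finite generating set, and give $G$ their union. Write $|\cdot|$ for the word lengths.

Suppose that $\|a\cdot0\|\ge c|a|^\alpha$ on every vertex group, where $c>0$ and $0<\alpha\le1/p$. Since $t\mapsto t^{\alpha p}$ is increasing and subadditive,
$$\|T(g)0\|^p\ \ge\ c^p\sum_i|a_i|^{\alpha p}\ \ge\ c^p\Big(\sum_i|a_i|\Big)^{\alpha p}\ \ge\ c^p|g|^{\alpha p}.$$
This is the estimate behind the lower bound on equivariant compression in [1].

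### The normal form theorem

Let the graph and the vertex groups now be arbitrary, and let $\operatorname{st}(v)$ consist of $v$ and its neighbours. Call a word *reduced* if it has no trivial letter, and between any two letters with the same vertex $v$ there is a letter whose vertex lies outside $\operatorname{st}(v)$.

**Corollary** (Green [10]). *A word is reduced if and only if it is a shortest word for the element it represents. In particular, a nonempty reduced word is nontrivial in $G$.*

*Proof.* The construction of $T$ and the proofs of (1) and (2) use neither properness nor $(*)$. They use only two facts about the subgroup $N_v$: it normalises $G_v$, and it contains $G_u$ for $u\in\operatorname{st}(v)$. We may therefore replace it by
$$S_v=\langle G_u:u\in\operatorname{st}(v)\rangle.$$
Take $p=1$ and $E_v=\ell^1(G_v)$, with the left regular action and the origin moved to $\delta_1$. Then $\|a\cdot0\|=2$ for $a\neq1$. By (2), $\|T(g)0\|$ is twice the length of a shortest word for $g$.

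A shortest word has no trivial letter and its $y_i$ are distinct, so it is reduced. For the converse it suffices to show that the $y_i$ of a reduced word $a_1\cdots a_n$ are distinct, since (1) then gives $\|T(a_1\cdots a_n)0\|=2n$.

We use induction on $n$. Suppose that $y_i=y_j$ with $i<j$. Then $v_i=v_j=:v$ and $h=a_{i+1}\cdots a_{j-1}\in S_v$. Write $h$ in the generators of $S_v$ and apply (1). This shows that $T(h)0$ vanishes on $G/S_u$ for every $u\notin\operatorname{st}(v)$.

On the other hand, $a_{i+1}\cdots a_{j-1}$ is a shorter reduced word, and it has a letter with some vertex $u\notin\operatorname{st}(v)$. By induction and (1), $T(h)0$ has a nonzero entry in $G/S_u$. This is a contradiction. $\qquad\blacksquare$
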